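\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cB{\mathcal B}
\def\bv{\mathbf{v}}
\def\bu{\mathbf{u}}
\def\Re{\operatorname{Re}}
\def\div{\operatorname{div}}

\title{\sc{Nonlinear transport equations \\ without quasiconformal maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Clop and Sengupta on the existence of bounded solutions to the planar transport equation driven by the Cauchy kernel. It rests on three differential inequalities and Rellich's theorem, and needs neither quasiconformal mappings nor an existence theory for smooth data. It applies to every initial datum in $L^1\cap L^\infty$.
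\end{abstract}

\section{Introduction}

\noindent
This note is about the active scalar equation
\begin{equation}\label{system}
\begin{cases}
\partial_t\omega+\bv\cdot \nabla \omega = 0, \\
\bv(t,\cdot)=K\ast \omega(t,\cdot),\\
\omega(0,\cdot)=\omega_0,
\end{cases}
\qquad\qquad K(z)=\frac{e^{i\theta}}{2\pi z},
\end{equation}
on $\C=\R^2$, where $\omega$ is real valued and $\theta\in[0,2\pi]$ is a parameter. As usual, a function $\omega\in L^\infty([0,T],L^1\cap L^\infty)$ is a \emph{weak solution} if, with $\bv=K\ast\omega$,
\begin{equation}\label{weak}
\int_0^T\!\!\int_\C\omega\,\big(\partial_t\varphi+\bv\cdot\nabla\varphi+\varphi\,\div\bv\big)\,dA\,dt+\int_\C\omega_0\,\varphi(0,\cdot)\,dA=0
\end{equation}
for all $\varphi\in C^\infty_c([0,T)\times\C)$.

\medskip\noindent
With the Biot--Savart kernel $\frac{i}{2\pi\bar z}$ in place of $K$, \eqref{system} is the vorticity form of Euler's equations, solved for bounded data by Yudovich \cite{Y}. There $\div\bv=0$, so the $L^1$ norm of $\omega$ is conserved, and weak convergence of approximate solutions is enough to pass to the limit. For the Cauchy kernel, $\div\bv$ is a singular integral of $\omega$ and may be unbounded. The $L^1$ bound then needs an argument, and the term $\omega\,\div\bv$ in \eqref{weak} calls for strong convergence.

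\medskip\noindent
Clop and Sengupta \cite[Theorem 1]{CS} proved that, for compactly supported $\omega_0\in L^\infty$ and every $T>0$, there is a solution in $L^1([0,T],L^\infty)$. They start from the global theory for smooth data (see \cite{C}), and deduce from Reimann's theorem \cite{R} that the corresponding flows are quasiconformal. The $L^1$ bound comes from conformality outside the support and an area distortion theorem. Strong convergence comes from quasisymmetry, normal families and the reverse H\"older inequality for quasiconformal Jacobians. The recent paper \cite{CCFHMOS} proves uniqueness, also by quasiconformal methods, and takes existence from \cite{CS}. We prove the following statement, which contains the theorem of \cite{CS}.

\begin{theo}\label{main}
Let $\omega_0\in L^1\cap L^\infty$ be real valued, and let $M=\|\omega_0\|_\infty$. For every $T>0$ there is a weak solution $\omega\in C([0,T],L^1)$ of \eqref{system} with
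$$\|\omega(t)\|_\infty\leq M,\qquad \|\omega(t)\|_1\leq e^{Mt}\,\|\omega_0\|_1,\qquad 0\leq t\leq T.$$
In particular, $\omega\in L^1([0,T],L^\infty)$.
\end{theo}

\noindent
We delay the velocity by a time $1/n$, so that only linear equations with smooth coefficients have to be solved. The $L^1$ bound is then an application of the Cauchy--Schwarz inequality. For compactness, we split the datum into a smooth part and a small part, and transport the two separately. The first stays bounded in $H^1$, because $\div\bv$ cancels from the $H^1$ energy identity. The second stays small in $L^1$. Apart from basic ODE theory and the theorems of Rellich and Ascoli, the only result we quote is the Calder\'on--Zygmund inequality.

\medskip\noindent
The individual devices have a history. The delay is Tonelli's method for ODEs; compare the retarded mollifier in \cite{CKN}. The $L^1$ bound is a differential form of the area estimate used in \cite{CS}. The $H^1$ bound is a differential form of the quasiconformal invariance of the Dirichlet integral, which was applied to linear transport in \cite{CJMO2} and is also used in \cite{CCFHMOS}. The small part is handled by Yudovich's optimization in $p$, and estimates of this kind are known for linear transport with exponentially integrable divergence \cite{D,Mu,CJMO}. Our contribution is the observation that these estimates, each proved below in a few lines, suffice for the nonlinear problem.

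\medskip\noindent
Section \ref{existence} contains the whole proof of Theorem \ref{main}. Section \ref{lagrangian} is a complement, in which we recover the description of the solution by its flow given in \cite{CS}.

\section{Existence theory for $\omega_0\in L^1\cap L^\infty$}\label{existence}

\noindent
Fix $T>0$ and assume $M>0$. By truncating and mollifying $\omega_0$, choose real functions $\omega_0^n\in C^\infty_c(\C)$ with
$$\|\omega_0^n\|_\infty\leq M,\qquad \|\omega_0^n\|_1\leq\|\omega_0\|_1,\qquad \|\omega_0^n-\omega_0\|_1\to0.$$
Our approximate solutions are defined by
\begin{equation}\label{delay}
\begin{cases}
\partial_t\omega^n+\bv^n\cdot\nabla\omega^n=0,& t\geq0,\\
\bv^n(t)=K\ast\omega^n(t-\frac1n),& t\geq0,\\
\omega^n(t)=\omega_0^n,& t\leq 0.
\end{cases}
\end{equation}
This system is solved step by step. Suppose that $\omega^n$ is known for $t\leq \frac jn$, is supported in a fixed disk, and is continuous in $(t,z)$ together with all its space derivatives. Then $\bv^n$ is known for $0\leq t\leq \frac{j+1}n$, where it is bounded and continuous together with all its space derivatives. It therefore has a flow of smooth diffeomorphisms $X^n_t:\C\to\C$ with $X^n_0(z)=z$, and $\omega^n(t)=\omega_0^n\circ (X^n_t)^{-1}$ extends $\omega^n$ to $t\leq\frac{j+1}n$ with the same properties.

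\medskip\noindent
We will also transport other real functions $g\in C^\infty_c(\C)$ by this flow, and we write
$$S^n_t g=g\circ (X^n_t)^{-1}.$$
The operator $S^n_t$ is linear and preserves the supremum norm, and $\omega^n(t)=S^n_t\omega_0^n$. The function $f(t)=S^n_tg$ solves $\partial_tf+\bv^n\cdot\nabla f=0$. Differentiating $\|f(t)\|_1=\int|g|\det DX^n_t\,dA$ with Liouville's formula gives
\begin{equation}\label{mass}
\frac{d}{dt}\|f\|_1=\int_\C|f|\,\div\bv^n\,dA.
\end{equation}

\noindent
To estimate $\bv^n$, write $\partial=\frac12(\partial_x-i\partial_y)$ and $\overline\partial=\frac12(\partial_x+i\partial_y)$. Recall \cite[Chapter 4]{AIM} that for $h\in L^1\cap L^\infty$ one has
\begin{equation}\label{derivatives}
2\,\overline\partial(K\ast h)=e^{i\theta}h,\qquad 2\,\partial(K\ast h)=e^{i\theta}\,\cB h,
\end{equation}
where $\cB h=-\mathrm{p.v.}\,\frac1{\pi z^2}\ast h$ is the Beurling transform. Its Fourier multiplier has modulus one, so $\|\cB h\|_2=\|h\|_2$. The Calder\'on--Zygmund inequality \cite[Chapter II]{S} states that $\|\cB h\|_p\leq C_0\,p\,\|h\|_p$ for $2\leq p<\infty$, with an absolute constant $C_0$.

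\begin{lem}\label{kernel}
Let $h\in L^1\cap L^\infty$ and $\bu=K\ast h$. Then:
\begin{itemize}
\item[(a)] $\|\div\bu\|_2\leq\|h\|_2$, and $\|\div\bu\|_p\leq C_0\,p\,\|h\|_p$ for $2\leq p<\infty$.
\item[(b)] $\|\bu\|_\infty\leq\|h\|_1^{1/2}\,\|h\|_\infty^{1/2}$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) holds because $\div\bu=2\Re\partial\bu=\Re(e^{i\theta}\cB h)$. Splitting $K$ at $|z|=R$ gives $\|\bu\|_\infty\leq R\,\|h\|_\infty+\frac1{2\pi R}\|h\|_1$. For $h\neq0$, the choice $R=\frac12\|h\|_1^{1/2}\|h\|_\infty^{-1/2}$ yields (b).
\end{proof}

\noindent
The first of our three differential inequalities bounds the approximate solutions.

\begin{prop}\label{bounds}
For all $n$ and all $t\geq0$, one has $\|\omega^n(t)\|_\infty\leq M$ and $\|\omega^n(t)\|_1\leq e^{Mt}\|\omega_0\|_1$.
\end{prop}
\begin{proof}
The first bound is clear. Let $m(t)=\sup_{s\leq t}\|\omega^n(s)\|_1$, so that $\|\omega^n(s)\|_2^2\leq M\,m(t)$ for $s\leq t$. By \eqref{mass}, Cauchy--Schwarz and Lemma \ref{kernel} (a),
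$$\frac{d}{dt}\|\omega^n(t)\|_1\leq\|\omega^n(t)\|_2\,\|\omega^n(t-\tfrac1n)\|_2\leq M\,m(t).$$
Hence $m(t)\leq\|\omega_0\|_1+M\int_0^tm(s)\,ds$, and Gronwall's lemma applies.
\end{proof}

\noindent
Set $N=\max\{M,e^{MT}\|\omega_0\|_1\}$. Then $\|\omega^n(t)\|_p\leq N$ for $t\leq T$ and $1\leq p\leq\infty$. By \eqref{derivatives} and Lemma \ref{kernel}, for $0\leq t\leq T$ and $2\leq p<\infty$ we get
\begin{equation}\label{velocity}
\|\bv^n(t)\|_\infty\leq N,\qquad 2\,\|\overline\partial\bv^n(t)\|_\infty\leq M,\qquad \|\div\bv^n(t)\|_p\leq C_0N p.
\end{equation}
The other two inequalities are consequences of \eqref{velocity} alone.

\begin{lem}\label{linear}
The following hold for all $n$, all $t\in[0,T]$ and all real $g\in C^\infty_c(\C)$.
\begin{itemize}
\item[(a)] $\|\nabla S^n_tg\|_2^2\leq e^{Mt}\,\|\nabla g\|_2^2$.
\item[(b)] For each $\epsilon>0$ there is $\delta>0$, independent of $n$, $t$ and $g$, such that $\|g\|_\infty\leq 2M$ and $\|g\|_1\leq\delta$ imply $\|S^n_tg\|_1\leq\epsilon$.
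\end{itemize}
\end{lem}
\begin{proof}
Write $f(t)=S^n_tg$ and $\bv^n=a+ib$. For (a), take the gradient of $\partial_tf+af_x+bf_y=0$, multiply by $2\nabla f$ and integrate by parts:
$$\aligned
\frac{d}{dt}\int|\nabla f|^2
&=\int\Big[(a_x+b_y)(f_x^2+f_y^2)-2\big(a_xf_x^2+(a_y+b_x)f_xf_y+b_yf_y^2\big)\Big]\\
&=-\int\Big[(a_x-b_y)(f_x^2-f_y^2)+2(a_y+b_x)f_xf_y\Big]\\
&=-\Re\int 2\,\overline\partial\bv^n\,(f_x-if_y)^2\;\leq\; M\int|\nabla f|^2.
\endaligned$$
Gronwall's lemma gives (a).

For (b) we may assume $g\not\equiv0$, so that $m(t)=\|f(t)\|_1$ is positive. Since $|f|\leq 2M$, H\"older's inequality, \eqref{mass} and \eqref{velocity} give, at each time and for every $p\geq2$,
$$m'\leq\|f\|_{\frac p{p-1}}\,\|\div\bv^n\|_p\leq C_0Np\,m\,\Big(\frac{2M}m\Big)^{1/p}.$$
Choose $p=p(t)=\log\big(e^2+2M/m(t)\big)$. Then $(2M/m)^{1/p}\leq e$, so $m'/m\leq eC_0Np$ and
$$p'=-\frac{2M/m}{e^2+2M/m}\cdot\frac{m'}{m}\geq-eC_0N\,p.$$
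Thus $p(t)\geq e^{-eC_0NT}p(0)$ on $[0,T]$. If $m(0)$ is small enough, the right hand side exceeds $\log(e^2+2M/\epsilon)$, and then $m(t)\leq\epsilon$.
\end{proof}

\noindent
The two parts of the lemma combine to give strong compactness.

\begin{theo}\label{compact}
The sequence $(\omega^n)$ is relatively compact in $C([0,T],L^1)$.
\end{theo}
\begin{proof}
First fix a real $g\in C^\infty_c(\C)$, and let $f^n(t)=S^n_tg$. Since $|\bv^n|\leq N$, all the functions $f^n(t)$ are supported in one disk $D$. They are bounded in $H^1$ by Lemma \ref{linear} (a), so by Rellich's theorem they lie in a compact subset of $L^1$. Moreover,
$$\|\partial_tf^n\|_1=\|\bv^n\cdot\nabla f^n\|_1\leq N\,|D|^{1/2}\,\|\nabla f^n\|_2$$
is bounded independently of $n$ and $t$. By Ascoli's theorem, $(f^n)$ is relatively compact in $C([0,T],L^1)$.

Now let $\epsilon>0$, and take $\delta$ from Lemma \ref{linear} (b). If $k$ is large, then $\|\omega_0^n-\omega_0^k\|_1\leq\delta$ for all $n\geq k$, and so
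\begin{equation}\label{close}
\|\omega^n(t)-S^n_t\omega_0^k\|_1=\|S^n_t(\omega_0^n-\omega_0^k)\|_1\leq\epsilon,\qquad n\geq k,\quad 0\leq t\leq T.
\end{equation}
By the first step with $g=\omega_0^k$, finitely many balls of radius $2\epsilon$ in $C([0,T],L^1)$ cover the sequence $(\omega^n)$. Hence it is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Along a subsequence, $\omega^n\to\omega$ in $C([0,T],L^1)$. The limit has $\omega(0)=\omega_0$ and inherits the bounds of Proposition \ref{bounds}. Put $\omega(t)=\omega_0$ for $t<0$, and let $\bv(t)=K\ast\omega(t)$. Since $\omega$ is uniformly continuous in $t$ with values in $L^1$, the differences
$$h^n(t)=\omega^n(t-\tfrac1n)-\omega(t)$$
tend to $0$ in $L^1$, uniformly on $[0,T]$. They are bounded by $2M$, and $\bv^n-\bv=K\ast h^n$. By interpolation and Lemma \ref{kernel}, uniformly on $[0,T]$,
$$\|\omega^n-\omega\|_2\to0,\qquad\|\bv^n-\bv\|_\infty\to0,\qquad\|\div\bv^n-\div\bv\|_2\to0.$$
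Integrating \eqref{delay} by parts shows that \eqref{weak} holds with $\omega^n,\bv^n,\omega_0^n$ in place of $\omega,\bv,\omega_0$. Each term converges as $n\to\infty$, so $\omega$ is a weak solution.
\end{proof}

\section{The Lagrangian formulation}\label{lagrangian}

\noindent
The solution built in \cite{CS} is transported by the flow of its velocity. This is not needed for Theorem \ref{main}, and by \cite{CCFHMOS} it holds for every weak solution. For the solution constructed above, it follows quickly from Lemma \ref{linear}.

\begin{prop}\label{flow}
The velocity $\bv$ has a unique flow of homeomorphisms $X_t$. These map null sets to null sets, and $\omega(t)=\omega_0\circ X_t^{-1}$ almost everywhere, for each $t\in[0,T]$.
\end{prop}
\begin{proof}
Up to a constant factor, $K$ is the complex conjugate of the Biot--Savart kernel. Hence the classical estimate \cite[Chapter 8]{MB} gives $|\bv(t,z)-\bv(t,w)|\leq CN|z-w|\log(e+1/|z-w|)$. By Osgood's criterion, the trajectories of the bounded continuous field $\bv$ are unique forward and backward in time, and they define the homeomorphisms $X_t$. Along the subsequence chosen above $\bv^n\to\bv$ uniformly, so this uniqueness and Ascoli's theorem give $(X^n_t)^{-1}\to X_t^{-1}$ pointwise.

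Write $S_tg=g\circ X_t^{-1}$. For $g\in C^\infty_c(\C)$, dominated convergence gives $S^n_tg\to S_tg$ in $L^1$, so Lemma \ref{linear} (b) holds for $S_t$ too. Letting $g\geq0$ increase to $M\chi_U$, we see that $M|X_t(U)|\leq\epsilon$ for every open set $U$ with $M|U|\leq\delta$. Thus $X_t$ maps null sets to null sets. Letting $n\to\infty$ in \eqref{close} shows that $S_t\omega_0^k\to\omega(t)$ in $L^1$ as $k\to\infty$. On the other hand, $\omega_0^k\to\omega_0$ almost everywhere along a subsequence, and then $S_t\omega_0^k\to S_t\omega_0$ almost everywhere. Hence $\omega(t)=S_t\omega_0$.
\end{proof}

\noindent
Since $|X_t(z)-z|\leq Nt$, a compactly supported datum gives a compactly supported solution. Finally, $\bv$ is bounded and continuous, has derivatives in $L^2$, and satisfies $2\|\overline\partial\bv(t)\|_\infty\leq M$. Reimann's theorem \cite{R} asserts that the flow of such a field is $e^{Mt}$-quasiconformal at time $t$. This recovers, after the existence proof is complete, the property on which the argument of \cite{CS} is based.

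\end{document}
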